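\documentclass[12pt,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\setlist[enumerate,1]{label=(\alph*),ref=(\alph*)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\yy}{\mathbf{y}}
\newcommand{\zz}{\mathbf{z}}
\newcommand{\trans}{^\top}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\kr}{kr}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Dense graphs admit two distinct eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{05C50, 15A18, 15A29, 15B10}
\keywords{Inverse eigenvalue problem; Minimum number of distinct eigenvalues; Strong spectral property; Orthogonal projection}

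\begin{abstract}
We prove the conjecture that every graph obtained from $K_n$ by deleting at most $n-3$ edges is the graph of a symmetric matrix with two distinct eigenvalues, and we find all the exceptions when $n-2$ edges are deleted. As an application of the method, we show that two eigenvalues also suffice for every graph of order $n$ with minimum degree at least $8n/9$.
\end{abstract}

\maketitle

\section{Introduction}

For a simple graph $G$ of order $n$, write $S(G)$ for the set of real symmetric $n\times n$ matrices whose nonzero off-diagonal entries occur exactly at the edges of $G$. The inverse eigenvalue problem for graphs asks which spectra occur in $S(G)$. One of its main parameters is $q(G)$, the least number of distinct eigenvalues of a matrix in $S(G)$. If $G$ has an edge, then $q(G)=2$ precisely when $S(G)$ contains an orthogonal projection or, equivalently, an orthogonal matrix. These graphs have received much attention (see e.g.\ \cite{Ahmadi,Sparsity,Bipartite,FG,Joins,MS}), but no characterisation is known.

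A connected graph with $q(G)=2$ has at least $2n-4$ edges \cite{Sparsity}. In the other direction, one can ask how many edges force $q(G)=2$. Deleting $n-2$ edges at one vertex of $K_n$ gives a graph with $q(G)=3$. Fallat and Mojallal \cite[Conjecture~1]{FM}, and Barrett, Fallat, Furst, Nasserasr, Rooney and Tait \cite[Conjecture~1.1]{Bipartite}, proposed that this example is extremal. Here $e(\ol G)$ is the number of edges of the complement of $G$.

\begin{conjecture}\label{conj}
Every graph $G$ of order $n\ge3$ with $e(\ol G)\le n-3$ has $q(G)=2$.
\end{conjecture}

The conjecture has been checked for $n\le 8$; see \cite{FM}. To our knowledge, the strongest general results are the following. For $a,b\ge0$, the \emph{double star} $S_{a,b}$ consists of an edge with $a$ leaves attached to one end and $b$ leaves attached to the other.

\begin{theorem}\label{thm:known}
{\rm\cite[Theorems~2.3, 3.7 and~4.1]{Bipartite}}
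Let $G$ have order $n\ge3$. If $e(\ol G)\le\lfloor n/2\rfloor-1$, then $q(G)=2$. If $\ol G$ is bipartite and $e(\ol G)\le n-2$, then $q(G)=2$ unless $\ol G=S_{a,b}\cup K_1$ for some $a,b\ge 0$, in which case $q(G)=3$.
\end{theorem}

A symmetric matrix $A$ has the \emph{strong spectral property} (SSP) if no nonzero symmetric matrix $X$ with $A\circ X=I\circ X=0$ commutes with $A$, where $\circ$ is the entrywise product. This property makes it possible to add edges without changing the spectrum.

\begin{theorem}\label{thm:ssp}
{\rm\cite[Theorem~10]{SSP}}
Suppose that $A\in S(G')$ has the SSP, and that $G$ is obtained from $G'$ by adding edges. Then every neighbourhood of $A$ contains a matrix in $S(G)$ which has the SSP and the same spectrum as $A$.
\end{theorem}

Our approach comes from the work of Levene, Oblak and \v Smigoc \cite{Paths} on generic realisability. They perturb a diagonal matrix by entries equal to different powers of a small parameter $t$, and use transversality to keep the spectrum fixed. After division by a suitable power of $t$, each eigenvector entry has an explicit limit, and the genericity of the eigenvectors is read off from these limits. Their argument is for distinct eigenvalues, where the starting matrix has the SSP. With only two eigenvalues, the natural starting matrix does not have the SSP. We therefore divide the equations by the powers of $t$ first, and establish transversality for the rescaled system. The limits of the rescaled eigenvectors then have only orthogonality and independence conditions to satisfy, and we can choose them generically enough to repeat the construction at a smaller scale.

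Our main result, Theorem~\ref{thm:main}, states that if $e(\ol G)\le n-2$, then $S(G)$ contains a projection with the SSP, unless $\ol G$ is $S_{a,b}\cup K_1$ or $K_3\cup2K_1$. This proves Conjecture~\ref{conj}. It also removes the bipartite hypothesis from Theorem~\ref{thm:known}, with exactly one new exception.

In Section~\ref{sec:app} we apply the method to graphs with quadratically many missing edges. We prove that $q(G)=2$ if the minimum degree of $G$ is at least $8n/9$ (Theorem~\ref{thm:degree}), or at least $n/2+3\sqrt{e(\ol G)}$ (Corollary~\ref{cor:half}). We also show that minimum degree $n/2+c$ is not sufficient for any constant $c$.

Two further ingredients are borrowed. Choosing vectors one at a time, generically subject to orthogonality conditions, is the method of Lov\'asz, Saks and Schrijver \cite{LSS}. The description of projections by tight frames, and the passage from $P$ to $I-P$, are standard in this subject; see e.g.\ \cite{FG}.

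\bigskip
Our notation is as follows. We write $|G|$, $e(G)$, $\delta(G)$ and $\Delta(G)$ for the order, number of edges, minimum degree and maximum degree of $G$. The set of neighbours of $v$ is $N_G(v)$, and $G[U]$ is the subgraph induced on $U$. Disjoint unions and joins are denoted by $\cup$ and $\vee$, and $kG$ is the union of $k$ copies of $G$. The symbols $P_n$, $C_n$, $K_n$ and $K_{a,b}$ have their usual meanings, and the \emph{paw} is a triangle with one leaf attached. The all-ones matrix is $J$. A \emph{projection} is a real symmetric matrix $P\ne0,I$ with $P^2=P$.

\section{Realisability of projections}\label{sec:main}

In this section we prove Conjecture~\ref{conj}. From now on $H$ always denotes $\ol G$, and $V$ is the vertex set of both graphs.

We call a projection $P\in S(G)$ with the SSP a \emph{strong projection} for $G$. If $P$ is one, then so is $I-P$. A projection of order $n$ and rank $k$ can be written as $P=R\trans R$, where $R\in\R^{k\times n}$ and $RR\trans=I_k$. We call the family $(\xx_v)_{v\in V}$ of columns of $R$ a \emph{frame} for $P$. We have $P\in S(G)$ if and only if the frame is a \emph{faithful representation} of $G$, meaning that for distinct $u,v\in V$,
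\[
\xx_u\trans\xx_v=0\iff uv\in E(H).
\]

A set of vertices is \emph{$P$-independent} if the corresponding columns of $P$, or equivalently the corresponding frame vectors, are linearly independent. We use two measures of genericity. The \emph{Kruskal rank} $\kr(P)$ is the largest $s\le n$ such that every set of $s$ vertices is $P$-independent. The number $\zeta(P)$ is the largest number of zero entries in a nonzero vector in the range of $P$. Equivalently, it is the largest number of frame vectors lying in a hyperplane of $\R^k$. Since the range of $P$ is the kernel of $I-P$, we have
\begin{equation}\label{eq:dual}
\kr(I-P)=n-1-\zeta(P).
\end{equation}

We first express the SSP in terms of frames. For a family $\zz=(\zz_v)_{v\in V}$ in $\R^k$, let
\[
F(\zz):=\Big(\sum_{v\in V}\zz_v\zz_v\trans-I_k,\ (\zz_u\trans\zz_v)_{uv\in E(H)}\Big)\in \mathrm{Sym}_k(\R)\times\R^{E(H)}.
\]

\begin{lemma}\label{lem:regular}
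A projection $P\in S(G)$ with frame $\xx$ has the SSP if and only if the derivative of $F$ at $\xx$ is surjective.
\end{lemma}

\begin{proof}
Every linear functional on the target of $F$ has the form
\[
(S,c)\mapsto\tr(MS)+2\sum_{uv\in E(H)}X_{uv}c_{uv},
\]
where $M$ and $X$ are symmetric and $X$ is supported on the edges of $H$. It annihilates the image of the derivative if and only if
\begin{equation}\label{eq:ann}
M\xx_u+\sum_{v}X_{uv}\xx_v=0\quad\text{for all }u\in V,
\end{equation}
that is, $MR+RX=0$. In that case $M=-RXR\trans$, and $PX=-R\trans MR$ is symmetric, so $PX=XP$. Hence the SSP forces $X=0$ and $M=0$. Conversely, if $X$ commutes with $P$, then $M:=-RXR\trans$ satisfies $MR=-RXP=-RPX=-RX$. So surjectivity forces $X=0$.
\end{proof}

The next lemma is our version of the scaling argument in \cite[Section~2]{Paths}. The new vectors in its statement are not required to preserve the identity $RR\trans=I$.

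\begin{lemma}\label{lem:scale}
Let $V=U\cup L$ be a partition, and let $P$ be a strong projection of rank $k$ for $G[U]$. Suppose that a frame for $P$ extends to a faithful representation $(\xx_v)_{v\in V}$ of $G$ in $\R^k$, and that for each $w\in L$ the vectors $\xx_v$, $v\in N_H(w)$, are linearly independent. Then $G$ has a strong projection $P'$ of rank $k$ such that $Y\subseteq V$ is $P'$-independent whenever $(\xx_v)_{v\in Y}$ is linearly independent.

In particular, $\zeta(P')$ is at most the largest number of vectors $\xx_v$ lying in a hyperplane.
\end{lemma}

\begin{proof}
For $t\in\R$ define
\[
F_t(\zz):=\Big(\sum_{u\in U}\zz_u\zz_u\trans+t^2\sum_{w\in L}\zz_w\zz_w\trans-I_k,\ (\zz_u\trans\zz_v)_{uv\in E(H)}\Big).
\]
Then $F_0(\xx)=0$. Suppose that the functional given by $(M,X)$ annihilates the image of the derivative of $F_0$ at $\xx$. Differentiating with respect to $\zz_w$ for $w\in L$ gives $\sum_{v\in N_H(w)}X_{wv}\xx_v=0$. By independence, the rows and columns of $X$ indexed by $L$ vanish. Differentiating with respect to $\zz_u$ for $u\in U$ now gives \eqref{eq:ann} for the graph $G[U]$. By Lemma~\ref{lem:regular}, $X=0$ and $M=0$. Thus the derivative of $F_0$ at $\xx$ is surjective.

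By the implicit function theorem, for small $t$ there are solutions $\zz(t)$ of $F_t(\zz)=0$ with $\zz(t)\to\xx$ as $t\to0$. Fix $t>0$ so small that the derivative of $F_t$ at $\zz(t)$ is surjective, and that all nonzero inner products and all linear independences in $\xx$ persist in $\zz(t)$. Put
\[
\yy_u:=\zz_u(t)\quad(u\in U),\qquad \yy_w:=t\,\zz_w(t)\quad(w\in L).
\]
Under this invertible change of variables, the components of $F$ are those of $F_t$ multiplied by $1$, $t$ or $t^2$. Hence $F(\yy)=0$, and the derivative of $F$ at $\yy$ is surjective. So the Gram matrix $P'$ of $\yy$ is a projection of rank $k$ in $S(G)$, and it has the SSP by Lemma~\ref{lem:regular}. Independent subfamilies of $\xx$ remain independent in $\yy$. It follows that spanning subfamilies remain spanning, which gives the last assertion.
\end{proof}

When $L$ is a single vertex, we obtain a variant of the Augmentation Lemma of \cite{Minors} which also controls the new eigenvectors.

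\begin{lemma}\label{lem:vertex}
Let $v$ be a non-isolated vertex of $G$, let $T=N_H(v)$ and $d=|T|$, and let $P$ be a strong projection of rank $k$ for $G-v$. Suppose that $T\cup\{u\}$ is $P$-independent for every $u\in N_G(v)$. (The conditions on $v$ hold whenever $\kr(P)>d$.) Then $G$ has a strong projection $P'$ of rank $k$ such that
\begin{enumerate}
\item\label{v:a} $\kr(I-P')\ge\kr(I-P)$;
\item\label{v:b} $\kr(P')\ge\min\{\kr(P),k-d\}$; and
\item\label{v:c} $\kr(P')\ge\min\{\kr(P),k-d+1\}$, provided that the vertices of $T$ have fewer than $k-d$ common neighbours in $H-v$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a frame for $P$, and let $W$ be the orthogonal complement of $\{\xx_u:u\in T\}$. It has dimension $k-d\ge1$. For $u\in N_G(v)$ we have $\xx_u\notin W^\perp$, so $W\not\subseteq\xx_u^\perp$. As $W$ is not a finite union of proper subspaces, we can choose $\xx_v\in W$ outside each of these spaces $\xx_u^\perp$, and outside every subspace which is spanned by frame vectors and does not contain $W$. This gives a faithful representation of $G$. Let $P'$ be the projection supplied by Lemma~\ref{lem:scale}.

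We have $\zeta(P')\le\zeta(P)+1$, so \ref{v:a} follows from \eqref{eq:dual}. The span of fewer than $k-d$ frame vectors cannot contain $W$, so it does not contain $\xx_v$. This proves \ref{v:b}. If the span of $k-d$ frame vectors contains $W$, then it equals $W$. These vectors are then orthogonal to $\xx_u$ for all $u\in T$, and by faithfulness they correspond to $k-d$ common neighbours of $T$ in $H-v$. This proves \ref{v:c}.
\end{proof}

We need a few explicit matrices to start from.

\begin{lemma}\label{lem:base}
Let $H$ be a spanning subgraph of $2K_2$, $C_6$, $K_3\cup K_2\cup K_1$ or $K_4\cup4K_1$, and let $k=|H|/2$. Then $G$ has a strong projection $P$ of rank $k$ with $\kr(P)=\kr(I-P)=k$.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:ssp}, it suffices to treat the four graphs themselves. If $P$ has rank $k$ and $\kr(P)=k$, then $\zeta(P)=k-1$, so $\kr(I-P)=k$ by \eqref{eq:dual}. Moreover, $\kr(P)=k$ holds if the first $k$ rows of $P$ are $(A\ \ B)$, where $A$ is invertible and all minors of $A^{-1}B$ are nonzero.

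For $H=2K_2$ and $H=C_6$, let $O=I_k-\frac2kJ$, choose $a,b>0$ with $a^2+b^2=1$, and put
\[
P=\frac12\begin{pmatrix}I+aO&bI\\ bI&I-aO\end{pmatrix}.
\]
Since $O^2=I$, this is a projection of rank $k$ in $S(G)$. Both $A^{-1}B=b^{-1}(I-aO)$ and its inverse $b^{-1}(I+aO)$ have no zero entry. As $k\le3$, all minors of $A^{-1}B$ are nonzero. A matrix $X$ in the definition of the SSP has the form $\left(\begin{smallmatrix}0&Y\\ Y\trans&0\end{smallmatrix}\right)$, where $Y$ has zero diagonal. If $X$ commutes with $P$, then $Y=Y\trans$ and $OY=-YO$. The latter says that $kY_{ij}=c_i+c_j$, where $c_i$ is the $i$th row sum of $Y$. Taking $i=j$ gives $c_i=0$, so $Y=0$.

In the other two cases $G=kK_1\vee G_0$, where $G_0$ is $P_3$ or $K_4$. Let $D$ be diagonal with distinct entries in $(0,1)$. There is an orthogonal matrix $O$ with all minors nonzero such that $O\trans(I-D)O\in S(G_0)$. For $K_4$, a generic element of $\mathrm{SO}(4)$ will do. For $P_3$, we use the fact that a connected graph realises any distinct eigenvalues with nowhere-zero eigenvectors \cite[Theorem~4.3]{MS}, and note that the $2\times2$ minors of a $3\times3$ orthogonal matrix are, up to sign, its entries. Now let
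\[
R=\begin{pmatrix}D^{1/2}&(I-D)^{1/2}O\end{pmatrix},\qquad P=R\trans R\in S(G).
\]
Here $A=D$ and $B=(D-D^2)^{1/2}O$, so $\kr(P)=k$. A matrix $X$ in the definition of the SSP has the form $X_1\oplus X_2$, with zero diagonal. If it commutes with $P$, then $X_1D=DX_1$ and $X_1B=BX_2$. Hence $X_1=0$, and then $X_2=0$.
\end{proof}

Let us call $H$ \emph{extendable} if its complement $G$ has a strong projection $P$ of rank at least $3$ with $\kr(P)\ge2$.

\begin{lemma}\label{lem:small}
\leavevmode
\begin{enumerate}
\item\label{s:a} Adding a vertex of degree at most one to an extendable graph gives an extendable graph.
\item\label{s:b} The spanning subgraphs of $C_6$ and of $K_3\cup K_2\cup K_1$ are extendable. So is every graph obtained from one of them by adding a vertex of degree at most two.
\item\label{s:c} Adding a vertex of degree one to a spanning subgraph of $2K_2$ gives an extendable graph.
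\item\label{s:d} The graphs $K_4\cup4K_1$, $2K_3\cup2K_1$ and $\mathrm{paw}\cup2K_1$ are extendable, and the complement of $C_4\cup2K_1$ has a strong projection.
\end{enumerate}
\end{lemma}

\begin{proof}
Part \ref{s:a} follows from Lemma~\ref{lem:vertex}\ref{v:b}. Lemma~\ref{lem:base} covers $K_4\cup4K_1$ and the first assertion of \ref{s:b}. Now apply Lemma~\ref{lem:vertex}\ref{v:a} to the projections of Lemma~\ref{lem:base}. In \ref{s:b}, the matrix $I-P'$ has rank $4$ and Kruskal rank at least $3$. In \ref{s:c}, it has rank $3$ and Kruskal rank at least $2$. This proves both parts.

In particular, the complement of $K_3\cup K_2\cup2K_1$ has a strong projection of rank $4$ and Kruskal rank at least $3$. Adding a vertex of degree two and using Lemma~\ref{lem:vertex}\ref{v:b}, we see that $2K_3\cup2K_1$ is extendable.

Finally, let $H$ consist of a path $a,b,c$ and two isolated vertices $u,u'$. Assign to $a,b,c,u,u'$ the columns of
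\[
R=\frac1{\sqrt{10}}\begin{pmatrix}2&0&2&1&1\\0&\sqrt2&0&2&-2\end{pmatrix}.
\]
Then $P=R\trans R$ is a projection in $S(G)$. If $X$ is symmetric and supported on $E(H)$, then the $(a,u)$ and $(c,u)$ entries of $XP-PX$ are $X_{ab}P_{bu}$ and $X_{cb}P_{bu}$. Hence $P$ has the SSP. The only parallel columns of $R$ are those of $a$ and $c$. So $I-P$ has rank $3$ and Kruskal rank $2$, and its only dependent triple is $\{b,u,u'\}$. We may therefore apply Lemma~\ref{lem:vertex} to $I-P$ with $T=\{a,c\}$ or with $T=\{a,b\}$. The first choice gives a strong projection for the complement of $C_4\cup2K_1$. Since $a$ and $b$ have no common neighbour in $H$, the second choice and Lemma~\ref{lem:vertex}\ref{v:c} show that $\mathrm{paw}\cup2K_1$ is extendable.
\end{proof}

Larger graphs will be built one vertex at a time. Given an ordering of $V$, the \emph{back-degree} of a vertex is the number of its neighbours in $H$ that precede it. Let $Z$ be the set of vertices of back-degree zero. Moving $Z$ to the front changes no back-degree, so we assume that $Z$ comes first. Denote the other vertices, in order, by $w_1,\dots,w_m$ and their back-degrees by $d_1,\dots,d_m$. We set
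\[
k:=|Z|-1,\qquad H_i:=H[Z\cup\{w_1,\dots,w_i\}],\qquad d_{m+1}:=1.
\]

\begin{lemma}\label{lem:order}
Suppose that $k\ge3$, and that for all $1\le i<j\le m+1$, either $d_i+d_j<k$, or $d_i+d_j=k$ and $H_{i-1}$ has no subgraph $K_{d_i,d_j}$. Then $H$ is extendable.
\end{lemma}

\begin{proof}
For $0\le i\le m$, let $s_i=1+\max_{j>i}d_j$. We show by induction that the complement of $H_i$ has a strong projection of rank $k$ and Kruskal rank at least $s_i$. This suffices, since $s_m=2$.

The complement of $H_0$ is $K_{k+1}$. It has the strong projection $I-\frac1{k+1}J$, whose Kruskal rank is $k\ge s_0$. For $i\ge1$ we have $s_{i-1}>d_i$ and $s_{i-1}\ge s_i$, so Lemma~\ref{lem:vertex} applies to $w_i$. Choose $j>i$ with $s_i=d_j+1$. The required bound follows from Lemma~\ref{lem:vertex}\ref{v:b} if $d_i+d_j<k$, and from Lemma~\ref{lem:vertex}\ref{v:c} if $d_i+d_j=k$.
\end{proof}

The number of edges enters through a simple identity. Let $r=|H|-e(H)$, and call $\sigma=\sum_{l=1}^m(d_l-1)$ the \emph{excess} of the ordering. Write $\sigma_{ij}$ for the same sum without the terms $l=i$ and $l=j$. Since $|H|=k+1+m$ and $e(H)=\sigma+m$, we have
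\begin{equation}\label{eq:count}
k=r-1+\sigma,\qquad k-d_i-d_j=r-3+\sigma_{ij}\quad(1\le i<j\le m+1).
\end{equation}
Thus the hypothesis $r\ge3$ of Conjecture~\ref{conj} already gives $d_i+d_j\le k$.

To handle equality, and the case $r=2$, we use the cyclomatic number $\beta$, the dimension of the cycle space. It does not increase on passing to a subgraph, and $\beta(K_{a,b})=(a-1)(b-1)$. Adding a vertex of degree $d\ge1$ raises $\beta$ by at most $d-1$. Hence
\begin{equation}\label{eq:beta}
\beta(H)\le\sigma,\qquad\beta(H_{i-1})\le\sum_{l<i}(d_l-1)\le\sigma_{ij}\quad(i<j).
\end{equation}

\begin{lemma}\label{lem:core}
Suppose that $1\le e(H)\le|H|-2$, and that $H$ has no vertex of degree one. Then $H$ is extendable, unless it is $K_3\cup2K_1$ or $C_4\cup2K_1$.
\end{lemma}

\begin{proof}
Let $C$ be the graph obtained from $H$ by removing its isolated vertices. Then $\delta(C)\ge2$, and the number of isolated vertices of $H$ is $r+e(C)-|C|$, where $r\ge2$.

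\smallskip
\emph{Case 1: every ordering has a back-degree greater than two.}
Construct an ordering from the end, by repeatedly deleting a vertex of smallest positive degree until no edges remain. Then $d_i$ is the smallest positive degree in $H_i$. Consequently $d_1=1$, $d_m\ge2$, and $d_i\le d_{i-1}+1$ for $2\le i\le m$. So the value $3$ occurs among the $d_i$, and its first occurrence is preceded by a $2$.

Suppose that no other $d_i$ exceeds $1$. Then $\sigma=3$ and $\delta(C)=d_m=3$. By \eqref{eq:beta} we have $\frac32|C|\le e(C)\le|C|+2$, so $C=K_4$. Thus $H=K_4\cup(r+2)K_1$, which is extendable by Lemma~\ref{lem:small}\ref{s:d} and \ref{s:a}.

Otherwise, at least three of the $d_i$ exceed $1$. Then $\sigma_{ij}\ge1$ for all $i<j$, and \eqref{eq:count} gives $k\ge3$ and $d_i+d_j\le k$. If $d_i+d_j=k$, then $\sigma_{ij}=1$, so the back-degrees exceeding $1$ are precisely $2$, $d_i$ and $d_j$. One of them is $3$, whence $\beta(K_{d_i,d_j})\ge2>\beta(H_{i-1})$. So Lemma~\ref{lem:order} applies.

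\smallskip
\emph{Case 2: some ordering has all back-degrees at most two.}
Among such orderings, choose one of largest excess. We will use the following observation.
\begin{quote}
$(*)$ A graph with $\beta=1$ has an ordering with back-degrees at most two and excess at least two, unless it is the disjoint union of a triangle and some copies of $K_1$ and $K_2$.
\end{quote}
Indeed, if the cycle has length at least four, list it first, beginning with two non-adjacent vertices. If the graph contains a paw, list the paw first, with back-degrees $0,0,2,2$. If the graph has a triangle and another component containing $P_3$, list these two subgraphs first, with back-degrees $0,1,2$ and $0,0,2$. In each case the remaining vertices can be appended with back-degrees at most one. This proves $(*)$.

If $k\ge5$, then Lemma~\ref{lem:order} applies. If $k=4$, it applies unless $d_i=d_j=2$ for some $i<j$ and $H_{i-1}$ contains a $4$-cycle. In that event $\sigma_{ij}\le1$ by \eqref{eq:count}. By \eqref{eq:beta}, we then have $\beta(H_{i-1})=1$, and the ordering of $H_{i-1}$ has excess one. Reordering $H_{i-1}$ by $(*)$ increases $\sigma$, a contradiction.

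It remains to consider $k\le3$, when $1\le\beta(H)\le\sigma\le4-r\le2$. If $\beta(H)=1$, then $C$ is a cycle $C_\ell$. Listing $\lfloor\ell/2\rfloor$ pairwise non-adjacent vertices of $C$ first shows that $\sigma\ge\lfloor\ell/2\rfloor$. Hence $H$ is one of
\[
K_3\cup2K_1,\quad C_4\cup2K_1,\quad K_3\cup3K_1,\quad C_5\cup2K_1.
\]
The last two are extendable by Lemma~\ref{lem:small}\ref{s:b}. For $C_5\cup2K_1$, note that deleting a vertex of the cycle leaves a spanning subgraph of $C_6$.

If $\beta(H)=2$, then $r=\sigma=2$. The last vertex $w_m$ has degree two, so $\beta(H-w_m)=1$. By $(*)$ and the maximality of $\sigma$, the graph $H-w_m$ is the union of a triangle and some copies of $K_1$ and $K_2$. Since $H$ has no vertex of degree one, $w_m$ is adjacent to both ends of every such $K_2$, and to no such $K_1$. Hence either $H=2K_3\cup2K_1$, or $H$ is obtained from $K_3\cup3K_1$ by adding a vertex of degree two. These graphs are extendable by Lemma~\ref{lem:small}\ref{s:d} and \ref{s:b}.
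\end{proof}

\begin{theorem}\label{thm:main}
Let $G$ be a graph of order $n\ge3$ with $e(\ol G)\le n-2$. If $\ol G=K_3\cup2K_1$, or $\ol G=S_{a,b}\cup K_1$ for some $a,b\ge0$, then $q(G)=3$. In all other cases $S(G)$ contains a projection with the SSP, and $q(G)=2$.
\end{theorem}

\begin{proof}
Say that $H$ \emph{reduces} to $H'$ if $H'$ is obtained from $H$ by successively deleting vertices of degree one. This preserves $r=|H|-e(H)\ge2$. By Lemma~\ref{lem:small}\ref{s:a}, $G$ has a strong projection if $H$ reduces to an extendable graph. By Lemmas~\ref{lem:base} and~\ref{lem:small}\ref{s:c}, the same is true if $H$ reduces to a spanning subgraph of $2K_2$.

Suppose first that $H$ has a cycle. Then $H$ reduces to a graph $H'$ satisfying the hypotheses of Lemma~\ref{lem:core}, and we may assume that $H'$ is $K_3\cup2K_1$ or $C_4\cup2K_1$. If $H=H'$, then $H$ is either a listed exception or is covered by Lemma~\ref{lem:small}\ref{s:d}. If not, stop the reduction one step earlier. For $H'=K_3\cup2K_1$ we obtain $\mathrm{paw}\cup2K_1$ or $K_3\cup K_2\cup K_1$. For $H'=C_4\cup2K_1$ we obtain a graph formed from $P_4\cup2K_1$ or $P_3\cup K_2\cup K_1$ by adding a vertex of degree two. All of these are extendable by Lemma~\ref{lem:small}\ref{s:b} and \ref{s:d}.

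Now suppose that $H$ is a forest, so that it has $r$ components. If $r\ge4$, then $H$ reduces to $rK_1$, which is extendable by means of $I-\frac1rJ$. If $r=3$, then either $G=K_3$, which has the strong projection $\frac13J$, or $H$ reduces to $K_2\cup2K_1$. If $r=2$ and both components have edges, then $H$ reduces to $2K_2$. Otherwise, $H$ is the union of $K_1$ and a tree with at least one edge. If this tree contains $P_5$, then $H$ reduces to $P_5\cup K_1$, a spanning subgraph of $C_6$. If not, the tree is a double star.

So $G$ has a strong projection in all but the listed cases. Since $G$ has an edge, this gives $q(G)=2$.

It remains to treat the exceptions. Suppose that $P\in S(G)$ is a projection. If $H=S_{a,b}\cup K_1$, then the ends $u,v$ of the central edge have exactly one common neighbour in $G$. So $(P^2)_{uv}\ne0=P_{uv}$, a contradiction. If $H=K_3\cup2K_1$, restrict the three rows of $P$ indexed by the triangle to the other two columns. Since $P^2=P$, we obtain three nonzero pairwise orthogonal vectors in $\R^2$, again a contradiction. (Both obstructions are well known; see \cite{Ahmadi}.) Thus $q(G)\ge3$, with equality if $n=3$. If $n\ge4$, choose a vertex $v$ of degree at least two in $H$. Then $e(H-v)\le(n-1)-3$, so $G-v$ has a strong projection $P$. The matrix $P\oplus(2)$ has the SSP, because every matrix commuting with it is block diagonal. Theorem~\ref{thm:ssp} now gives $q(G)\le3$.
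\end{proof}

\begin{corollary}\label{cor:conj}
Conjecture~\ref{conj} is true, and the matrix with two distinct eigenvalues can be chosen to have the SSP.
\end{corollary}

\begin{proof}
Every exception in Theorem~\ref{thm:main} has $e(\ol G)=n-2$.
\end{proof}

\section{Applications}\label{sec:app}

Each exception in Theorem~\ref{thm:main} has a vertex of degree less than $n/2$. We now apply Lemma~\ref{lem:scale} to show that far more edges can be deleted from $K_n$ if the degrees remain large. In this setting $G$ need not contain a large clique from which to start. We add vertices in large groups instead, alternating between $P$ and $I-P$. This is possible because $\zeta(P)$ grows very little when a group is added, however large the group is.

\begin{lemma}\label{lem:layer}
Let $d\ge1$, suppose that $\Delta(H)\le d$, and let $U\subseteq V$. If $G[U]$ has a strong projection $P$ of rank $k\ge3d$ with $\kr(P)\ge2d$, then $G$ has a strong projection $P'$ of rank $k$ with
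\[
\kr(P')\ge2d\quad\text{and}\quad\zeta(P')\le\zeta(P)+d.
\]
\end{lemma}

\begin{proof}
Fix a frame for $P$, and let $L=V\setminus U$. Call an extension $(\xx_v)_{v\in V}$ of this frame \emph{admissible} if it is a faithful representation of $G$ in $\R^k$ in which any $2d$ vectors are linearly independent. An admissible extension can be chosen one vector at a time, as in the proof of Lemma~\ref{lem:vertex}, because $d+1\le2d\le k-d$. Choose one with the largest number of linearly independent subfamilies. By Lemma~\ref{lem:scale}, it suffices to show that a hyperplane contains at most $\zeta(P)+d$ of its vectors.

Since the vectors span $\R^k$, we need only consider a hyperplane $\yy^\perp$ which is spanned by some of them. Let $Y=\{v:\xx_v\in\yy^\perp\}$. Write $Y\cap L=L_1\cup L_2$, where $L_1$ consists of those $w$ for which the vectors indexed by $Y\setminus\{w\}$ still span $\yy^\perp$, and $L_2$ consists of the rest.

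Let $w\in L_1$, and let $W$ be the orthogonal complement of $\{\xx_v:v\in N_H(w)\}$. We claim that $W\subseteq\yy^\perp$. If not, move $\xx_w$ slightly within $W$ so that it leaves $\yy^\perp$. The extension stays admissible, and all independent subfamilies stay independent. In addition, $\xx_w$ now forms an independent family with a basis of $\yy^\perp$ taken from $Y\setminus\{w\}$. This contradicts maximality and proves the claim.

Hence, for each $w\in L_1$, the vector $\yy$ is a linear combination of the $\xx_v$ with $v\in N_H(w)$. Any two of these expressions together involve at most $2d$ vectors, so they have the same coefficients. A vertex with a nonzero coefficient is therefore adjacent in $H$ to all of $L_1$. It follows that $|L_1|\le d$.

No vector indexed by $L_2$ lies in the span of the other vectors indexed by $Y$. So the vectors indexed by $Y\cap U$ span a space of dimension at most $k-1-|L_2|$. As the frame for $P$ spans $\R^k$, we can add $|L_2|$ further vertices of $U$ to $Y\cap U$, and the corresponding vectors still lie in a hyperplane. Thus $|Y\cap U|+|L_2|\le\zeta(P)$, and so $|Y|\le\zeta(P)+d$.
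\end{proof}

We apply this lemma along a chain of vertex sets whose sizes roughly double, in the manner of the vortices used in design theory \cite{Designs}. The chain comes from a special case of a theorem of Lov\'asz \cite{Lovasz}:
\begin{quote}
$(**)$ If $\Delta(H)\le d$ and $m\le|H|/2$, then some set $U$ of $m$ vertices satisfies $\Delta(H[U])\le\lfloor d/2\rfloor$.
\end{quote}
To see this, take $U$ inside the larger side of a maximum cut of $H$. Define $m(1)=4$, and $m(d)=3d+3\lfloor d/2\rfloor$ for $d\ge2$.

\begin{lemma}\label{lem:chain}
Let $d\ge1$. If $|G|=m(d)$ and $\Delta(H)\le\lfloor d/2\rfloor$, then $G$ has a strong projection $P$ of rank $3d$ with $\kr(P)\ge2d$ and $\zeta(P)\le3d+\lfloor d/2\rfloor-1$.
\end{lemma}

\begin{proof}
We use induction on $d$. For $d=1$ we have $G=K_4$, and $P=I-\frac14J$ has $\kr(P)=3$ and $\zeta(P)=2$.

Let $d\ge2$, and put $a=\lfloor d/2\rfloor$ and $b=\lfloor a/2\rfloor$. We have $2m(a)\le 9a\le m(d)$, so $(**)$ gives a set $U$ of $m(a)$ vertices with $\Delta(H[U])\le b$. Apply the induction hypothesis to $G[U]$, and then Lemma~\ref{lem:layer} with $a$ in place of $d$. We obtain a strong projection $P'$ for $G$ of rank $3a$, with $\kr(P')\ge2a$ and $\zeta(P')\le4a+b-1$. Since $|G|=3d+3a$, the projection $P=I-P'$ has rank $3d$. By \eqref{eq:dual},
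\[
\kr(P)\ge3d-a-b\ge2d\quad\text{and}\quad\zeta(P)\le3d+a-1.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:degree}
Let $d\ge1$ be an integer, and let $G$ be a graph of order $n\ge9d$ with $\Delta(\ol G)\le d$. Then $G$ has a strong projection of rank $k$ for every integer $k$ with $3d\le k\le n-3d$. For $k=n-3d$, it can be chosen with Kruskal rank at least $n-9d/2$.

In particular, $q(G)=2$ for every graph $G$ with $\delta(G)\ge\frac89|G|$.
\end{theorem}

\begin{proof}
Replacing a projection $P$ by $I-P$ if necessary, we may assume that $k\ge n/2$. Since $m(d)\le9d/2$, by $(**)$ there is a set $U$ of $m(d)$ vertices with $\Delta(H[U])\le\lfloor d/2\rfloor$. Choose $U'\supseteq U$ with $|U'|=k+3d$. By Lemmas~\ref{lem:chain} and~\ref{lem:layer}, $G[U']$ has a strong projection $P$ of rank $3d$ with $\zeta(P)\le9d/2-1$. Then $I-P$ has rank $k$, and
\[
\kr(I-P)\ge|U'|-9d/2=k-3d/2\ge2d.
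\]
If $k=n-3d$, then $U'=V$, and $I-P$ has the stated Kruskal rank. Otherwise, we apply Lemma~\ref{lem:layer} to $I-P$. For the last assertion, either $G$ is complete or we can take $d=\Delta(\ol G)$.
\end{proof}

The bound $3d$ on the rank is within a factor of three of the best possible. Indeed, if $\ol G$ contains $K_{d+1}$ and $G$ has no isolated vertex, then the frame of any projection in $S(G)$ contains $d+1$ nonzero pairwise orthogonal vectors. For particular graphs more is known: Fei and Luo \cite{FL} obtain rank three for complements of paths on at least six vertices.

Theorem~\ref{thm:degree} also gives information about matrices with more than two eigenvalues.

\begin{corollary}\label{cor:lists}
Let $d\ge1$, and let $G$ have order $n\ge9d$ and $\Delta(\ol G)\le d$. Every list $(m_1,\dots,m_p)$ of positive integers with sum $n$ and $\max_im_i\le n-6d$ is the ordered list of eigenvalue multiplicities of a matrix in $S(G)$.
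\end{corollary}

\begin{proof}
Let $s=m_1+\dots+m_j$ be the first partial sum which is at least $3d$. Then $s\le n-3d$, so $G$ has a strong projection $P$ of nullity $s$. Splitting the two eigenvalues of $P$ gives symmetric matrices arbitrarily close to $P$ with the required multiplicities. By the Bifurcation Lemma \cite{Bifurcation}, if a matrix in $S(G)$ has the SSP, then the spectrum of every sufficiently close symmetric matrix is also realised in $S(G)$.
\end{proof}

When $o(n^2)$ edges are missing, minimum degree $(\frac12+o(1))n$ is enough. The constant $\frac12$ cannot be lowered, since the complement of $S_{a,a}\cup K_1$ has minimum degree $(n-1)/2$ and $q=3$.

\begin{corollary}\label{cor:half}
If $G$ has order $n$ and $\delta(G)\ge n/2+3\sqrt{e(\ol G)}$, then $G$ has a strong projection, and $q(G)=2$.
\end{corollary}

\begin{proof}
Write $e=e(H)$ and $\Delta=\Delta(H)$, so that the hypothesis reads $n\ge2\Delta+2+6\sqrt e$. If $e=0$, then $G$ is complete. If $1\le e\le8$, then $e\le n-3$ and Corollary~\ref{cor:conj} applies. So let $e\ge9$, and put $d=\lfloor\sqrt e/3\rfloor$.

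Delete vertices of degree greater than $d$ from $H$, one at a time, for as long as possible. Each deletion removes more than $\sqrt e/3$ edges, so the remaining set $U$ satisfies
\[
|U|\ge n-3\sqrt e\ge2\Delta+2+9d.
\]
By Theorem~\ref{thm:degree}, $G[U]$ has a strong projection of rank $|U|-3d\ge2\Delta+1$ and Kruskal rank at least $\Delta+1$. By Lemma~\ref{lem:vertex}\ref{v:b}, we can restore the deleted vertices one at a time while keeping both bounds.
\end{proof}

In general the minimum degree must exceed $n/2$ by an unbounded amount. The next example uses the fact, due to Levene, Oblak and \v Smigoc \cite{Joins}, that the two sides of a join with $q=2$ must have compatible spectra.

\begin{example}\label{ex:lower}
Let $s\ge1$ and $G_1=K_{s+1}$. Form $G_2$ from $s+4$ disjoint copies of $K_{s+1}$ by choosing one vertex in each copy and joining the chosen vertices in a path. Put $m=|G_1|+|G_2|-s$ and $G=mK_1\vee(G_1\cup G_2)$. Then
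\[
n=|G|=2s^2+11s+10\quad\text{and}\quad\delta(G)=m+s=\frac{n+s}2.
\]
We claim that $q(G)>2$. Suppose that
\[
P=\begin{pmatrix}D&B_1&B_2\\ B_1\trans&A_1&0\\ B_2\trans&0&A_2\end{pmatrix}\in S(G)
\]
is a projection, where $D$ is diagonal and $A_i\in S(G_i)$. From $P^2=P$ we get $B_iA_i=(I-D)B_i$ and $B_i\trans B_i=A_i-A_i^2$. Each row of $B_1$ is nonzero, so each diagonal entry of $I-D$ is an eigenvalue of $A_1$. If $\xx$ is an eigenvector of $A_2$ with eigenvalue $\lambda\notin\{0,1\}$, then $B_2\xx\ne0$ and $(I-D)B_2\xx=\lambda B_2\xx$. Thus $\lambda$ is an eigenvalue of $A_1$, and $A_2$ has at most $s+3$ distinct eigenvalues.

On the other hand, the ends of the path are joined in $G_2$ by a unique shortest path, of length $s+3$. The corresponding entry of $A_2^l$ is zero for $l<s+3$ and nonzero for $l=s+3$. So the minimal polynomial of $A_2$ has degree at least $s+4$, a contradiction.
\end{example}

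\begin{remark}
Let $f(n)$ be the least integer such that every graph of order $n$ with minimum degree at least $f(n)$ has $q=2$. Theorem~\ref{thm:degree} gives $f(n)\le\lceil8n/9\rceil$, and Example~\ref{ex:lower} gives $f(n)\ge n/2+(1-o(1))\sqrt{n/8}$ along an infinite sequence of orders. We do not expect the constant $8/9$ to be optimal, and we leave open whether $f(n)=(\frac12+o(1))n$.
\end{remark}

\end{document}
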